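# Nonparametric Causal Inference for Right-Censored Outcomes with Invalid Instruments and Limited Follow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heteroscedasticity of the exposure can identify a causal slope when every instrument is invalid. Recent survival methods built on this idea need a linear effect on a known time scale, and follow-up that covers the support of the event time. We remove these requirements for bounded exposures whose heteroscedasticity comes from genetic effects that vary independently of the confounders. In a rank-preserving model with an unrestricted response function, two variants with direct effects of opposite sign identify every counterfactual trajectory that lies within follow-up. In a transformation model, one binary invalid instrument identifies the unknown transformation, the unknown dose–response curve and its own direct effect up to a common scale, under a mild nondegeneracy condition. Both results are global, hold for arbitrarily short follow-up, and use no completeness assumption. We also construct a pairwise estimator. Its nonparametric rate approaches $n^{-1/2}$ as smoothness grows, and it is asymptotically normal in finite-dimensional transformation submodels without any further rank condition.

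## 1 Introduction

### 1.1 Motivation

Mendelian randomization uses genetic variants to learn how an exposure affects the time to disease onset. The variants often affect the outcome directly, so they are invalid as instruments. Bu, Su, Zhao and Liu (2025) address this in a linear accelerated failure time (AFT) model, using the dependence of the exposure variance on genotype. They leave the extension to transformation models open.

Two obstacles stand in the way. The first is functional form. Their identifying moment equates a covariance with a slope times a variance, and this relation is lost when the time scale is unknown or the effect is nonlinear. The second is follow-up. The moment involves the mean of the log event time, so censoring must never be certain at a time when the event can still occur. This is hard to defend in a biobank: between 88% and 97% of the outcomes in their application are censored. Without that condition, mean restrictions say nothing about the effect (Proposition 1).

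We ask whether invalid instruments can identify a causal effect when its shape and the time scale are both unknown, and only early events are observed.

### 1.2 Related work

Identification through heteroscedasticity is due to Rigobon (2003) and Lewbel (2012). Tchetgen Tchetgen et al. (2021) brought it to Mendelian randomization, including additive hazards models, and Ye et al. (2024) allowed many weak instruments. Zou et al. (2026) extend it to causal graphs, and Bu et al. (2026) identify an AFT slope from instrument interactions instead. These methods specify the exposure effect parametrically on a known scale. For a latent shock, Kolesár and Plagborg-Møller (2025) show that a nonparametric version of the strategy gives very large identified sets. Our setting differs from theirs in having an observed exposure and rank preservation.

The closest nonparametric results are those of Torgovitsky (2015) and D'Haultfœuille and Février (2015) for valid discrete instruments, and of D'Haultfœuille et al. (2024), who relax the exclusion restriction. They require a first stage that is monotone in one unobservable, which fails when genetic effects are heterogeneous (see Kasy, 2011). Dunker et al. (2014), Loh (2019) and, for censored durations, Beyhum et al. (2022) use independence of a valid instrument without a first-stage model.

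We borrow several ideas. Iterating between instrument values comes from the two 2015 papers; we replace their deterministic map by a Markov kernel and use Doeblin's contraction argument. Rank preservation and recensoring at a common residual level follow Robins and Tsiatis (1991). Our first-stage assumption is a distributional relative of the no-effect-modification condition of Wang and Tchetgen Tchetgen (2018).

### 1.3 Our contributions

1. **Identification with an unrestricted response function.** Two variants with direct effects of opposite sign identify individual counterfactual event times (Theorem 1).
2. **Identification in transformation models.** One variant suffices when the link and the dose–response curve are both unknown (Theorem 2). For a linear effect, the direct effect is entirely unrestricted. This answers the identification part of the question of Bu et al. (2025), and it covers Cox models with unmeasured frailty.
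3. **Estimation and inference.** The structural errors of two subjects are exchangeable given the sum of their exposures. This yields an estimator that needs no first-stage fit (Theorems 3 and 4), and an exact test.

### 1.4 Organization

Section 2 sets up the model and Section 3 gives the identification results. Sections 4 and 5 define and analyze the estimator. Section 6 gives the exact test, and Section 7 discusses limitations. Proofs are in the Supplementary Material.

## 2 Problem Setup

Let $T$ and $C$ be the log event and censoring times, $Y=\min(T,C)$ and $\delta=I(T\le C)$. We observe independent copies of $(Y,\delta,A,Z)$, where $A$ is the exposure. The instrument $Z$ takes the values $0,1,\dots,m$, each with positive probability. The value $0$ is a reference genotype, and $k\ge1$ indicates an additional allele of variant $k$. Covariates and other loci are held fixed. Write $\operatorname{osc}_D u=\sup_D u-\inf_D u$.

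Let $T(a,k)$ be the potential outcome under exposure $a$ and genotype $k$. The **structural index model** is
$$
T(a,k)=q(a,\alpha_k+W),\qquad A=A_0+B_Z,\qquad T=T(A,Z),\tag{1}
$$
with $\alpha_0=B_0=0$. The function $q$ is unknown and $\alpha_k$ is the direct effect of variant $k$. The unobserved variables $A_0$ and $W$ may be dependent, which represents confounding. The variable $B_k$ is the subject-specific effect of variant $k$ on the exposure. We call $a\mapsto q(a,w)$ a *trajectory*.

The **structural transformation model** is the special case
$$
H(T)=g(A)+\alpha_Z+W,\tag{2}
$$
with $H$ and $g$ unknown. The linear AFT model has $H(t)=t$ and $g(a)=\beta a$.

**Assumption 1 (Censoring).** $T\perp C\mid(A,Z)$, and $P(C\ge\tau\mid A,Z)>0$ for some given $\tau\in\mathbb R$.

Nothing is assumed about follow-up beyond $\tau$, and $P(T\le\tau)$ may be arbitrarily small.

**Assumption 2 (Instruments).** $Z\perp(A_0,W,B_1,\dots,B_m)$, and $B_k\perp(A_0,W)$ for each $k$.

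The second part holds, for example, when a variant interacts with an unmeasured environmental factor that is independent of $(A_0,W)$. It gives $\operatorname{Var}(A\mid Z=k)=\operatorname{Var}(A_0)+\operatorname{Var}(B_k)$.

**Assumption 3 (Regularity).**

(i) $A_0$ has a density $f_0$ supported on $I_0=[a_-,a_+]$, continuous on this interval and positive in its interior. The same holds for the density $f_{B_k}$ of $B_k$ on $[b_k^-,b_k^+]$.

(ii) The density $\lambda(w\mid a)$ of $W$ given $A_0=a$ is continuous and positive on $\mathbb R\times I_0$.

(iii) $q$ is continuous on $\mathcal A\times\mathbb R$, where $\mathcal A$ is a compact interval containing the support of $A$, and each $q(a,\cdot)$ is an increasing bijection of $\mathbb R$. In model (2), $g$ is Lipschitz and $H$ is continuously differentiable with $H'>0$.

Given $Z=k$, the exposure has a density $f_k$ on $I_k=[a_-+b_k^-,\,a_++b_k^+]$. We call variant $k$ *two-sided* if $b_k^-<0<b_k^+$, that is, if it raises the exposure in some subjects and lowers it in others. In that case $I_0\subset I_k$.

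A *structure* is a specification of (1) that satisfies Assumptions 1–3. Two structures are *observationally equivalent* if they give the same law of $(Y,\delta,A,Z)$. A quantity is *identified* if it is the same in all observationally equivalent structures.

Assumption 2 is stronger than the mean restrictions of Bu et al. (2025). Under limited follow-up, some strengthening is unavoidable.

**Proposition 1.** *Consider any law of $(T,C,A,Z)$ with $A$ and $Z$ bounded, $\operatorname{Cov}\{Z,\operatorname{Var}(A\mid Z)\}\ne0$, $T\perp C\mid(A,Z)$ and $C\le\tau$. Suppose that $P(T>\tau\mid A,Z)>0$ and that $E\{|T|I(T\le\tau)\mid A,Z\}$ is bounded. Then, for every real $\beta$, the same observed law arises from a model with causal effect $\beta$ that satisfies the structural equations and Assumptions 1–2 of Bu et al. (2025).*

This does not contradict their identification theorem, which also requires positivity of the censoring distribution.

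## 3 Identification under the Index and Transformation Models

Define
$$
F_k(t\mid a)=P(T\le t\mid A=a,Z=k),\qquad Q_ku(a)=E\{u(A_0)\mid A_0+B_k=a\}.
$$

**Lemma 1.** *The law of $B_k$, the operator $Q_k$, and $F_k(t\mid a)$ for $t\le\tau$ are identified. For all $a\in I_k$ and $w\in\mathbb R$,*
$$
F_k\{q(a,w+\alpha_k)\mid a\}=Q_k\big[F_0\{q(\cdot,w)\mid\cdot\}\big](a).\tag{3}
$$

Thus the risk among carriers along one trajectory is a known average of the risk among non-carriers along another. Both trajectories are unknown, and they differ whenever the instrument is invalid.

**Theorem 1 (Index model).** *Let Assumptions 1–3 hold. Suppose variants 1 and 2 are two-sided and $\alpha_1\ge0\ge\alpha_2$; a single variant with no direct effect may play both roles. Then the family of curves*
$$
\Big\{\,q(\cdot,w)\big|_{I_0}\ :\ \max_{a\in I_0}q(a,w)\le\tau\Big\}
$$
*is identified.*

Suppose a subject's point $(A,T)$ lies on one of these curves. Reading along the curve gives that subject's counterfactual time $T(a,Z)$ for every $a\in I_0$. Counterfactual risks follow from
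$$P\{T(a,0)\le q(a,w)\}=P\{T\le q(A,w)\mid Z=0\}.$$
The family is nonempty for every $\tau$. If Assumption 1 holds for every $\tau$, all trajectories are identified on $I_0$.

The condition on the direct effects restricts only their signs, unlike balanced pleiotropy or the InSIDE assumption (Bowden et al., 2015). It is not imposed on competing structures, so the analyst need not know which variants satisfy it.

The proof measures how far a competing trajectory is from a true one by its oscillation in the true $w$-coordinate. Equation (3) passes from one competing trajectory to another by averaging, which shrinks this oscillation. With steps available in both directions, the averaging can be repeated within a compact set of trajectories. The largest oscillation is then a strict fraction of itself, so it is zero.

In the transformation model one variant is enough. Take $m=1$, drop the variant subscript, and set
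$$
\Delta_\pm=\alpha+g(a_\pm+b^\pm)-g(a_\pm).\tag{4}
$$
These are the total effects of the variant at the two ends of the exposure range.

**Theorem 2 (Transformation model).** *Let model (2) and Assumptions 1–3 hold, and let $(\tilde H,\tilde g,\tilde\alpha)$ belong to an observationally equivalent structure of the form (2). Suppose that one of the following holds:*

*(a) the variant is two-sided, and either $\alpha=0$ or $(\Delta_+,\Delta_-)\ne(0,0)$;*

*(b) $g$ and $\tilde g$ are linear.*

*Then there is $s>0$ such that $\alpha=s\tilde\alpha$ and $g-s\tilde g$ is constant on $I_0\cup I_1$. If $g$ is not constant on $I_0$, then $H-s\tilde H$ is also constant on $(-\infty,\tau]$.*

Location and scale are the usual indeterminacies of a transformation model. They do not affect the counterfactual time $H^{-1}\{H(T)+g(a)-g(A)\}$.

The condition on $\Delta_\pm$ in (a) excludes at most one value of $\alpha$ for each $g$. It excludes none when $g$ is monotone, because $\alpha$ then lies between $\Delta_-$ and $\Delta_+$. Part (b) uses no condition on the first stage beyond Assumptions 2 and 3. Heteroscedasticity is essential there: if $B\equiv b$, then for every $x$,
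$$
\beta A+\alpha Z+W=(\beta+x)A+(\alpha-xb)Z+(W-xA_0).
$$

For Cox models, the finite-mean normalization of Elbers and Ridder (1982) fixes the scale.

**Corollary 1 (Cox model with frailty).** *Suppose that, given a frailty $V>0$ that may depend on $A_0$, the cumulative hazard at log time $t$ is $V\exp\{H(t)-g(A)-\alpha Z\}$, with $EV<\infty$. Under the conditions of Theorem 2, with $g$ not constant on $I_0$, the hazard ratios $e^{-\alpha}$ and $e^{g(a')-g(a)}$, $a,a'\in I_0\cup I_1$, are identified within this class of models.*

Neither two-sidedness nor the sign condition of Theorem 1 can be dropped.

**Proposition 2.** *In each of the following settings with $m=1$, some structure with no exposure effect is observationally equivalent to one with an exposure effect:*

*(i) model (2), with $H$ known, $\alpha=0$ and $B>0$;*

*(ii) model (1), with a two-sided variant and $\alpha\neq0$.*

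## 4 Estimation via Pairwise Exchangeability

Equation (3) appears to require deconvolution of the law of $B_k$. A symmetry avoids this.

**Lemma 2.** *Under Assumption 2, for two independent subjects and conditionally on $(Z_i,Z_j)$,*
$$(A_i+A_j,\,W_i,\,W_j)\overset{d}{=}(A_i+A_j,\,W_j,\,W_i).$$

For a candidate $\tilde\theta=(\tilde q,\tilde\alpha)$, let $\Pi_k(a)=P(A\le a\mid Z=k)$ and
$$N_k(a,\xi;\tilde\theta)=P\{A\le a,\ T\le\tilde q(A,\xi+\tilde\alpha_k)\mid Z=k\}.$$
By Lemma 2, the moment function
$$
\psi_k(x,\xi;\tilde\theta)=\int\Pi_0(x-a)\,N_k(da,\xi;\tilde\theta)-\int\Pi_k(x-a)\,N_0(da,\xi;\tilde\theta)\tag{5}
$$
vanishes at the truth. We use it only for trajectories that lie below $\tau$.

Let $\hat G$ estimate $G(t\mid a,k)=P(C\ge t\mid A=a,Z=k)$, and let $n_k$ be the number of subjects with $Z=k$. Define $\hat\psi_k$ by replacing $\Pi_k$ in (5) with the empirical distribution function and $N_k$ with
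$$
\hat N_k(a,\xi;\tilde\theta)=\frac1{n_k}\sum_{i:Z_i=k}\frac{\delta_i\,I\{A_i\le a,\ Y_i\le\tilde q(A_i,\xi+\tilde\alpha_k)\}}{\hat G(Y_i\mid A_i,k)}.
$$

Fix an integer $\zeta\ge2$ and constants $M,L\ge1$ and $\ell\ge3M$. Put $D=[-\ell-M,\ell+M]$. The parameter set $\Theta$ is one of the following.

- **Index model ($m=2$).** Here $|\tilde\alpha_k|\le M$. The map $\tilde q:\mathcal A\times D\to(-\infty,\tau]$ has $C^\zeta$ norm at most $L$, and $\partial_\xi\tilde q\ge1/L$.
- **Transformation model ($m=1$).** Here $\tilde q(a,\xi)=\tilde\Gamma\{\tilde g(a)+\xi\}$, where $\tilde\Gamma:D\to(-\infty,\tau]$ is a candidate for $\Gamma=H^{-1}$. We require $|\tilde\alpha|+\|\tilde g\|_\infty\le M$, $\tilde\Gamma'\ge1/L$, and $C^\zeta$ norms of $\tilde\Gamma$ and $\tilde g$ at most $L$. We normalize by $\tilde g(a_*)=0$, $\tilde\Gamma(0)=t_0$ and $\tilde\Gamma(-1)=t_{-1}$, for fixed $a_*\in I_0$ and $t_{-1}<t_0$.

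For any $\tau$, a sufficiently smooth structure belongs to such a set after normalization, for suitable constants. The estimator $\hat\theta$ minimizes
$$\|\hat\psi(\tilde\theta)\|_\infty=\max_{k\ge1}\ \sup_{x\in\mathbb R,\ |\xi|\le\ell}|\hat\psi_k(x,\xi;\tilde\theta)|$$
over $\Theta$, up to an error of $n^{-1/2}$.

## 5 Asymptotic Properties

### 5.1 Consistency and asymptotic normality

**Assumption 4 (Smoothness and censoring weights).**

(i) $f_0$ and $f_{B_k}$ are $C^\zeta$ and bounded away from zero on their supports. The functions $P(W\le w\mid A_0=a)$ and $q(a,w)$ are $C^\zeta$, with $\partial_wq>0$.

(ii) The true parameter belongs to $\Theta$.

(iii) $G(\tau\mid a,k)$ is bounded away from zero, and $\sup_{t\le\tau,a,k}|\hat G-G|=O_p(\nu_n)$ with $\nu_n\to0$.

If $C\perp(T,A)\mid Z$, the Kaplan–Meier estimator within each genotype gives $\nu_n=n^{-1/2}$.

**Theorem 3 (Nonparametric rates).** *Let Assumptions 1–4 hold, let the variants be two-sided, and put $\gamma_n=(n^{-1/2}+\nu_n)^{(\zeta-1)/(\zeta+2)}$.*

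*(a) In the index model with $\alpha_1>0>\alpha_2$,*
$$\sup_{|\xi|\le\ell}\ \inf_w\ \max_{a\in I_0}|\hat q(a,\xi)-q(a,w)|=O_p(\gamma_n).$$

*(b) In the transformation model with $(\Delta_+,\Delta_-)\ne(0,0)$ and $g$ not constant on $I_0$,*
$$|\hat\alpha-\alpha|+\max_{I_0\cup I_1}|\hat g-g|+\max_{|x|\le\ell-M}|\hat\Gamma(x)-\Gamma(x)|=O_p(\gamma_n).$$

When $\nu_n=n^{-1/2}$, the rate is $n^{-1/2+3/(2\zeta+4)}$. The problem is therefore at most mildly ill-posed, although the instruments are discrete and invalid.

Next, let $\vartheta\mapsto(\Gamma_\vartheta,g_\vartheta,\alpha_\vartheta)\in\Theta$ be affine on a compact convex subset of $\mathbb R^p$, with the true value $\vartheta_0$ in the interior. Spline models for $\Gamma$ and $g$ are examples. Assume that distinct values of $\vartheta$ are distinguished by the distance in Theorem 3(b). Let $\hat\vartheta$ minimize $\iint\hat\psi^2\,dx\,d\xi$ up to $o(1/n)$, where the integral is over $(\mathcal A+\mathcal A)\times[-\ell,\ell]$. Write $\dot\psi$ for the gradient of $\psi$ at $\vartheta_0$.

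**Theorem 4 (Asymptotic normality).** *Suppose the conditions of Theorem 3(b) hold, $C\perp(T,A)\mid Z$, and $\hat G$ is the Kaplan–Meier estimator. Then $\mathcal J=\iint\dot\psi\dot\psi^\top$ is nonsingular, $\sqrt n\,\hat\psi(\vartheta_0)$ converges weakly to a centered Gaussian process $\Psi$, and*
$$
\sqrt n(\hat\vartheta-\vartheta_0)\xrightarrow{d}N\Big(0,\ \mathcal J^{-1}\operatorname{Var}\Big\{\iint\dot\psi\,\Psi\Big\}\,\mathcal J^{-1}\Big).
$$
*If every $g_\vartheta$ is linear, two-sidedness is not needed. If $\Gamma$ is known, the conditions on $\Delta_\pm$ and the nonconstancy of $g$ are not needed.*

### 5.2 Comparison with the linear theory

Theorem 4 includes the linear AFT model as a special case. It gives root-$n$ inference on $\beta$ from one invalid instrument for any $\tau$, in a setting where mean restrictions leave $\beta$ undetermined. Global identification and nonsingularity of $\mathcal J$ are both conclusions.

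The price is distributional independence in Assumption 2 and a bounded exposure. In addition, our asymptotics keep the number and strength of the variants fixed, whereas Bu et al. (2025) let both vary with $n$.

## 6 Model Diagnostics

Lemma 2 gives a test that is exact for any number and strength of variants. Suppose that $C\ge\tau$ for all subjects. For a hypothesized $(\tilde q,\tilde\alpha)$, choose $\bar\xi$ with $\tilde q(a,\bar\xi+\tilde\alpha_k)\le\tau$ for all $a$ and $k$. Define $\tilde W_i$ by $T_i=\tilde q(A_i,\tilde\alpha_{Z_i}+\tilde W_i)$. Then $R_i=\min(\tilde W_i,\bar\xi)$ is observed.

Form disjoint pairs using the genotypes only, and take any statistic of the pair data $(Z_i,Z_j,A_i+A_j,R_i,R_j)$. Under the hypothesis, Lemma 2 shows that swapping $R_i$ and $R_j$ within any set of pairs leaves the joint law unchanged. The randomization test over these swaps therefore controls its level in finite samples. Inverting it gives a confidence set, and an empty set rejects the model.

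## 7 Discussion

Identification through heteroscedasticity need not rest on linearity, a known time scale or long follow-up. When genetic effects on the exposure are independent of the confounders, they act as a known averaging operator. That operator is rigid enough to determine the response function even when the instruments have direct effects.

Several questions remain. We do not claim that the exponent in Theorem 3 is optimal, and we have not proved root-$n$ estimability of a slope when $H$ is fully nonparametric. The identification proofs use bounded exposure and, in Theorem 2, the ends of its support. Estimation with a diverging number of weak variants, and the numerical performance of the estimator, are not studied here.

---

# Supplementary Material

The constants in $\lesssim$ and $O(\cdot)$ depend only on the true structure and on the stated bounds for the candidates.

## S1 Some useful lemmas

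**Proof of Lemma 1.** Under Assumption 1, the product-limit formula identifies $F_k(t\mid a)$ for $t\le\tau$. The characteristic function of the bounded variable $A_0$ is entire, so its real zeros are isolated. The laws of $A_0$ and $A_0+B_k$ therefore determine the law of $B_k$.

For $a$ in the interior of $I_k$,
$$Q_k(a,da')=f_0(a')f_{B_k}(a-a')\,da'/f_k(a).$$
This measure is supported on $I_0\cap[a-b_k^+,a-b_k^-]$, which shrinks to the point $a_\pm$ as $a\to a_\pm+b_k^\pm$. Hence, for continuous $u$, the function $Q_ku$ extends continuously to $I_k$, with $Q_ku(a_\pm+b_k^\pm)=u(a_\pm)$.

Let $\Lambda_k(w\mid a)=P(W\le w\mid A=a,Z=k)$. Assumption 2 gives $\Lambda_k(w\mid a)=Q_k[\Lambda_0(w\mid\cdot)](a)$, and (1) gives $F_k\{q(a,w+\alpha_k)\mid a\}=\Lambda_k(w\mid a)$. This proves (3). We use these continuous versions throughout, so the identities and the identification hold for every $a\in I_k$. ∎

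**Proof of Lemma 2.** Given $Z_i=k$ and $Z_j=l$, the four objects $(A_{0i},W_i)$, $(A_{0j},W_j)$, $B_{ki}$ and $B_{lj}$ are independent. The first two have the same law, and swapping them leaves $A_i+A_j$ unchanged. ∎

For a candidate $(\tilde q,\tilde\alpha)$, define $r(a,\xi)$ by $q\{a,r(a,\xi)\}=\tilde q(a,\xi)$. This function is continuous and strictly increasing in $\xi$. Put
$$u=r(\cdot,\xi),\qquad v=r(\cdot,\xi+\tilde\alpha_k)-\alpha_k.$$
The amount by which the candidate violates (3) is
$$
\begin{aligned}
\varepsilon_k(a,\xi)&=F_k\{\tilde q(a,\xi+\tilde\alpha_k)\mid a\}-Q_k[F_0\{\tilde q(\cdot,\xi)\mid\cdot\}](a)\\
&=\int\big[\Lambda_0\{v(a)\mid a'\}-\Lambda_0\{u(a')\mid a'\}\big]\,Q_k(a,da').
\end{aligned}\tag{S1}
$$
If the candidate comes from an observationally equivalent structure, Lemma 1 shows that $\varepsilon_k(a,\xi)=0$ whenever all the times in the first line are at most $\tau$.

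We say that $v$ is a *$(\kappa,\eta)$-average* of $u$ at $a$ if
$$
(1-\kappa)\min_{I_0}u-\eta\ \le\ v(a)-\kappa Q_ku(a)\ \le\ (1-\kappa)\max_{I_0}u+\eta.\tag{S2}
$$

**Lemma 3.** *For each bounded interval there is $\kappa\in(0,1]$ with the following property. If $u$ and $v$ take values in that interval, there is a probability measure $K\ge\kappa Q_k(a,\cdot)$, with the same support as $Q_k(a,\cdot)$, such that*
$$\Big|v(a)-\int u\,dK\Big|\lesssim|\varepsilon_k(a,\xi)|.$$
*In particular, $v$ is a $(\kappa,O(|\varepsilon_k|))$-average of $u$ at $a$.*

*Proof.* The integrand in (S1) equals $\bar\lambda(a')\{v(a)-u(a')\}$, where $\bar\lambda(a')$ is the mean of $\lambda(\cdot\mid a')$ between $u(a')$ and $v(a)$. By Assumption 3(ii), $\bar\lambda$ lies between positive constants $\lambda_1\le\lambda_2$. Take $K$ proportional to $\bar\lambda(a')Q_k(a,da')$, and $\kappa=\lambda_1/\lambda_2$. ∎

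**Lemma 4 (Contraction).** *Fix $\kappa\in(0,1]$ and a set of two-sided variants. There are an integer $N$ and $c\in(0,1]$ with the following property. Let $u_0,\dots,u_N$ be continuous on $I_0$. Suppose that, for each $i<N$, the function $u_i$ plus a constant is a $(\kappa,\eta)$-average of $u_{i+1}$ at every $a\in I_0$, through one of these variants. Then*
$$\operatorname{osc}_{I_0}u_0\le(1-c)\operatorname{osc}_{I_0}u_N+2N^2\eta.$$

*Proof.* Choose $b>0$ so that $[-b,b]$ is interior to the support of each $B_k$. Since $f_k$ is bounded, there is $c_1>0$ with
$$Q_k(a,da')\ge c_1I(|a-a'|\le b)f_0(a')\,da'\qquad(a\in I_0).$$
Cut $I_0$ into $N$ intervals of equal length at most $b/2$. Each has $f_0$-mass at least some $p>0$. Any interval can be reached from any other in $N$ steps, each to the same or an adjacent interval. So every product of $N$ of the kernels dominates $c_1^Np^{N-1}f_0(a')\,da'$.

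By adding constants to $u_{N-1},\dots,u_0$ in turn, we may assume that the constants in the hypothesis vanish. Let $\mu=\max u_N$. By (S2), $\max u_i\le\mu+(N-i)\eta$, and hence
$$\mu-u_i\ge\kappa Q_{k_i}(\mu-u_{i+1})-N\eta.$$
Iterating, with $c=\kappa^Nc_1^Np^{N-1}$, gives
$$\mu-\max u_0\ge c\int(\mu-u_N)f_0-N^2\eta.$$
In the same way, $\min u_0-\min u_N\ge c\int(u_N-\min u_N)f_0-N^2\eta$. Add the two inequalities. ∎

## S2 Proof of Theorem 1

Let $(\tilde q,\tilde\alpha)$ come from an observationally equivalent structure, and define $\bar\xi$ by $\max_{I_0}\tilde q(\cdot,\bar\xi)=\tau$. Then $\varepsilon_k(a,\xi)=0$ for $k=1,2$ and $a\in I_0$, whenever $\xi$ and $\xi+\tilde\alpha_k$ are both at most $\bar\xi$.

*Step 1: the signs agree.* For such $\xi$, Lemma 3 gives
$$
\max_{I_0}r(\cdot,\xi+\tilde\alpha_k)\le\max_{I_0}r(\cdot,\xi)+\alpha_k,\qquad
\min_{I_0}r(\cdot,\xi+\tilde\alpha_k)\ge\min_{I_0}r(\cdot,\xi)+\alpha_k.\tag{S3}
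$$
The maximum and the minimum are strictly increasing in $\xi$. Thus $\alpha_k\le0$ implies $\tilde\alpha_k\le0$, and $\alpha_k\ge0$ implies $\tilde\alpha_k\ge0$. In particular, $\tilde\alpha_1\ge0\ge\tilde\alpha_2$.

*Step 2: the oscillation vanishes.* We allow an error $\eta\ge0$ for later use. Let $J$ be a compact interval of length at least $\tilde\alpha_1-\tilde\alpha_2$. Suppose that $|\varepsilon_k(a,\xi)|\le\eta$ whenever $a\in I_0$ and $\xi,\xi+\tilde\alpha_k\in J$.

For every $\xi\in J$, at least one of $\xi-\tilde\alpha_1$ and $\xi-\tilde\alpha_2$ lies in $J$. Let $\omega=\max_{\xi\in J}\operatorname{osc}_{I_0}r(\cdot,\xi)$ be attained at $\xi_0$, and choose successively $\xi_{i+1}=\xi_i-\tilde\alpha_{k_i}\in J$. By Lemma 3, Lemma 4 applies to $u_i=r(\cdot,\xi_i)$. It gives $\omega\le(1-c)\omega+O(\eta)$, so
$$\max_{\xi\in J}\operatorname{osc}_{I_0}r(\cdot,\xi)\lesssim\eta.\tag{S4}$$

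*Step 3: conclusion.* Take $\eta=0$, and let $J$ be an arbitrarily long interval with right endpoint $\bar\xi$. Then $r(a,\xi)=\rho(\xi)$ does not depend on $a$, so
$$\tilde q(a,\xi)=q\{a,\rho(\xi)\}\qquad(a\in I_0,\ \xi\le\bar\xi).$$
The function $\rho$ is continuous and increasing, tends to $-\infty$ as $\xi\to-\infty$, and satisfies $\max_{I_0}q\{\cdot,\rho(\bar\xi)\}=\tau$. The two families of curves therefore coincide. ∎

## S3 Proofs of Theorem 2 and Corollary 1

For a candidate of the form (2), put $j=H\circ\tilde H^{-1}$. Then $r(a,\xi)=j\{\xi+\tilde g(a)\}-g(a)$. Define $\tilde\Delta_\pm$ from $(\tilde g,\tilde\alpha)$ as in (4).

**Lemma 5 (Stability).** *Fix $M,L\ge1$ and $\ell\ge3M$. Suppose that $|\tilde\alpha|+\|\tilde g\|_\infty\le M$, that $\tilde g$ is $L$-Lipschitz, that $|j(0)|\le L$, and that $1/L\le j'\le L$ on $[-\ell-M,\ell+M]$. Assume also that*

- *the variant is two-sided, or $g$ and $\tilde g$ are linear; and*
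- *$(\Delta_+,\Delta_-)\ne(0,0)$, or $j(x)\equiv x$.*

*Let $\eta=\sup_{a\in I_1,|\xi|\le\ell}|\varepsilon(a,\xi)|$. Then there is $s\in[1/(2L),2L]$, with $s=1$ if $j(x)\equiv x$, such that*
$$|\alpha-s\tilde\alpha|+\operatorname{osc}_{I_0\cup I_1}(g-s\tilde g)\lesssim\eta.$$
*If $g$ is not constant on $I_0$, then also $\operatorname{osc}_{|x|\le\ell-M}\{j(x)-sx\}\lesssim\eta$.*

*Proof.* All the quantities involved are bounded, so we may assume that $\eta$ is small. Let $X=[-\ell+M,\ell-M]$, which contains $[-2M,2M]$.

*Step 1: $j$ is nearly linear plus periodic.* If $j(x)\equiv x$, take $s=1$ and $\pi=0$ and go to Step 2. Otherwise choose a sign for which $\Delta:=\Delta_\pm\ne0$, and let $\tilde\Delta=\tilde\Delta_\pm$, so that $|\tilde\Delta|\le2M$.

At $a=a_\pm+b^\pm$, the measure $K$ of Lemma 3 is the point mass at $a_\pm$. Writing $x=\xi+\tilde g(a_\pm)$, we obtain
$$|j(x+\tilde\Delta)-j(x)-\Delta|\lesssim\eta\qquad(x\in X).$$
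For small $\eta$, the bounds on $j'$ imply that $s:=\Delta/\tilde\Delta$ lies in $[1/(2L),2L]$. In particular, $|\tilde\Delta|$ is bounded away from zero.

Let $\pi$ be the periodic extension of $j(x)-sx$ from $[0,|\tilde\Delta|)$. The interval $X$ contains a bounded number of periods, so
$$j(x)=sx+\pi(x)+O(\eta)\qquad(x\in X).\tag{S5}$$

*Step 2: the dose–response curve and the direct effect.* Put $d=s\tilde g-g$ and $d_0=s\tilde\alpha-\alpha$. For $a\in I_1$ and $|\xi|\le M$, Lemma 3 and (S5) give
$$
\pi\{\xi+\tilde\alpha+\tilde g(a)\}+d(a)+d_0=\int\big[\pi\{\xi+\tilde g(a')\}+d(a')\big]K_{a,\xi}(da')+O(\eta),\tag{S6}
$$
where $K_{a,\xi}\ge\kappa Q(a,\cdot)$.

The range of $\xi$ covers a full period. For each $a$, we can therefore choose $\xi$ so that the first term is arbitrarily close to $\sup\pi$. This gives $d(a)+d_0\le\int d\,dK_{a,\xi}+O(\eta)$ up to an arbitrarily small error. Choosing $\xi$ so that the first term is close to $\inf\pi$ gives the reverse bound, with another kernel. Hence $d+d_0$ is a $(\kappa,O(\eta))$-average of $d$ at every $a\in I_1$.

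If the variant is two-sided, Lemma 4 with every $u_i=d$ gives $\operatorname{osc}_{I_0}d\lesssim\eta$. Then (S2) gives $d(a)+d_0=d(a_-)+O(\eta)$ on $I_1$. Taking $a=a_-$ shows that $d_0=O(\eta)$, and the first assertion follows.

If $g$ and $\tilde g$ are linear, let $d_1$ be the slope of $d$. At $a=a_\pm+b^\pm$ the kernels are point masses, so the same two bounds give $d_1b^\pm+d_0=O(\eta)$. Since $b^+\ne b^-$, both $d_1$ and $d_0$ are $O(\eta)$.

*Step 3: the periodic part.* Suppose that $g$ is not constant on $I_0$, and that we are not in the trivial case $\pi=0$. Choose $a_1<a_2$ in the interior of $I_0$ with $g(a_1)\ne g(a_2)$ and $a_2-a_1<b^+-b^-$. Choose $a$ with $a-[a_1,a_2]\subset(b^-,b^+)$. Then $Q(a,\cdot)$ has a density bounded below on $[a_1,a_2]$.

By Step 2, for small $\eta$,
$$|\tilde g(a_1)-\tilde g(a_2)|\ge h:=|g(a_1)-g(a_2)|/(4L).$$
Since $\tilde g$ is $L$-Lipschitz, the image under $\tilde g$ of Lebesgue measure on $[a_1,a_2]$ dominates $1/L$ times Lebesgue measure on an interval of length $h$.

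Let $\phi=\sup\pi-\pi\ge0$. By Step 2, the terms involving $d$ and $d_0$ cancel from (S6) up to $O(\eta)$. By periodicity, there are $c_2>0$ and an interval $U$ of length $h$ such that
$$\phi(x)\ge c_2\int_U\phi(x+y)\,dy-O(\eta)\qquad(x\in\mathbb R).$$
Iterate this inequality $n_*$ times, where $n_*\ge2$ is a fixed integer with $n_*h/2\ge2M$. The $n_*$-fold convolution of the indicator of $U$ is bounded below on the middle half of its support, and that half covers a period. Thus
$$\phi(x)\ge c_3\int_0^{|\tilde\Delta|}\phi-O(\eta)$$
for some $c_3>0$. Since $\inf\phi=0$, the integral is $O(\eta)$.

The same argument applies to $\pi-\inf\pi$. Adding the two bounds gives $|\tilde\Delta|\operatorname{osc}\pi\lesssim\eta$, and (S5) completes the proof. ∎

**Proof of Theorem 2.** At $a=a_\pm+b^\pm$, equation (S1) involves only two times. Since $\Lambda_0(\cdot\mid a_\pm)$ is strictly increasing, it gives
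$$
j(x+\tilde\Delta_\pm)=j(x)+\Delta_\pm\qquad\text{whenever } x,\ x+\tilde\Delta_\pm\le\tilde H(\tau).\tag{S7}
$$

*Case 1: $(\Delta_+,\Delta_-)\ne(0,0)$.* Take $M=1+|\tilde\alpha|+\|\tilde g\|_\infty$ and $\ell=3M$. Add a constant to $\tilde H$ and $\tilde W$ so that $\tilde H(\tau)\ge\ell+M$. Lemma 5 then applies for some $L$, with $\eta=0$. This proves the assertions about $\alpha$ and $g$.

If $g$ is not constant on $I_0$, the lemma also shows that $j(x)-sx$ is constant on $[-2M,2M]$. By (S7), this function is periodic on $(-\infty,\tilde H(\tau)]$, with period $|\tilde\Delta|\in(0,2M]$. It is therefore constant on that half-line, which is the assertion about $H$.

*Case 2: $\Delta_+=\Delta_-=0$, under (b).* The slope $\beta$ of $g$ satisfies $\alpha+\beta b^\pm=0$, so $\alpha=\beta=0$. By (S7), $\tilde\Delta_\pm=0$, so $\tilde\alpha$ and the slope of $\tilde g$ also vanish. Take $s=1$.

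*Case 3: $\Delta_+=\Delta_-=0$, under (a).* Here $\alpha=0$. The proof of Theorem 1 gives $\tilde\alpha=0$ and
$$j\{\xi+\tilde g(a)\}=g(a)+\rho(\xi)\qquad\Big(a\in I_0,\ \ \xi\le\bar\xi=\tilde H(\tau)-\max_{I_0}\tilde g\Big).$$
For all sufficiently small $\xi$, Lemma 3 extends this identity to $a\in I_1$.

If $\tilde g$ is constant on $I_1$, then so is $g$, and we take $s=1$. Otherwise, differentiating in $\xi$ shows that $j'$ is constant on each of the overlapping intervals $\xi+\tilde g(I_1)$. So $j$ has a constant slope $s$ on a left half-line, and $g-s\tilde g$ is constant on $I_1$.

If $g$ is not constant on $I_0$, the intervals $\xi+\tilde g(I_0)$ with $\xi\le\bar\xi$ are nondegenerate and cover $(-\infty,\tilde H(\tau)]$. The same argument gives $j'=s$ on this whole half-line. ∎

**Proof of Corollary 1.** The model is (2) with $W=\log(\mathcal E/V)$, where $\mathcal E$ is an independent standard exponential variable. By dominated convergence,
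$$P(W\le w)=E\{1-\exp(-Ve^w)\}\sim E(V)\,e^w\qquad(w\to-\infty).$$
The same holds for $\tilde W$. By Theorem 2, there is a constant $w_0$ such that, for all sufficiently small $w$,
$$P(W\le w)=P\{H(T)-g(A)\le w\mid Z=0\}=P(s\tilde W+w_0\le w).$$
Comparing the two tails gives $s=1$. ∎

## S4 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Put $T^*=T$ on $\{T\le\tau\}$. On $\{T>\tau\}$, put
$$T^*=\frac{\beta A+\mu-E\{TI(T\le\tau)\mid A,Z\}}{P(T>\tau\mid A,Z)}.$$
For a large constant $\mu$, this ratio exceeds $\tau$. Since $C\le\tau$, the observed data are unchanged. Since $T^*$ is a function of $(T,A,Z)$, we still have $T^*\perp C\mid(A,Z)$.

By construction, $E(T^*\mid A,Z)=\beta A+\mu$. The structural equations of Bu et al. (2025) therefore hold with effect $\beta$ and a constant confounder. Their covariance restriction holds because $E[\{A-E(A\mid Z)\}(T^*-\beta A)\mid Z]=0$. The heteroscedasticity condition is unchanged. ∎

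**Proof of Proposition 2.** Take $C\equiv\tau=-3$. The null structure is $T=\alpha Z+W$, where $W$ is independent of the other variables and $P(W\le w)=e^w$ for $w\le-1$. It gives $F_k(t\mid a)=e^{t-\alpha k}$ for $t\le\tau$. We specify each distribution function only on a left half-line. Each can be continued with an exponential tail so that Assumption 3(ii) holds.

(i) Let $\alpha=0$, $A_0\sim U[0,1]$ and $B\sim U[1/4,1/2]$. Choose a nonconstant Lipschitz function $h:[0,1/4]\to[1,2]$ with $h(0)=h(1/4)$. For $a\in I_1=[1/4,3/2]$, the value $Qh(a)$ is the mean of $h$ over $[a-1/2,a-1/4]\cap[0,1]$. So the equation $h=Qh$ on $I_1$ extends $h$ recursively. The extension is Lipschitz and takes values in $[1,2]$.

Let $T=\log h(A)+\tilde W$, with $P(\tilde W\le w\mid A_0=a)=h(a)e^w$ for $w\le-1$. For $t\le\tau$, this gives $\tilde F_0(t\mid a)=e^t$ and $\tilde F_1(t\mid a)=e^t\,Qh(a)/h(a)=e^t$, as in the null structure.

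(ii) Let $A_0$ and $B$ be independent $U[-1,1]$ variables, and let $\tilde\alpha=\alpha=-\log2$. By symmetry, $E(A_0\mid A_0+B=a)=a/2$. For $\xi\le-2$, put
$$\tilde q(a,\xi)=\log(e^\xi+ae^{2\xi}),\qquad P(\tilde W\le\xi\mid A_0=a)=e^\xi+ae^{2\xi}.$$
Both are increasing in $\xi$ for $|a|\le2$, because $4e^{-2}<1$. Continue $\tilde q$ with slope one for $\xi>-2$. Then $\tilde F_0(t\mid a)=e^t$, and
$$\tilde F_1\{\tilde q(a,\xi+\alpha)\mid a\}=e^\xi+\tfrac a2e^{2\xi}=2\exp\{\tilde q(a,\xi+\alpha)\}.$$
Since $\tilde q(a,-2+\alpha)>-3$, these formulas cover all $t\le\tau$ and agree with the null structure. Yet $\tilde q$ depends on $a$. ∎

## S5 Proof of Theorem 3

**Lemma 6 (Inversion).** *Under Assumption 4, uniformly over $\Theta$,*
$$\sup_{a\in I_k,\,|\xi|\le\ell}|\varepsilon_k(a,\xi)|\lesssim\|\psi_k\|_\infty^{(\zeta-1)/(\zeta+2)}.$$

*Proof.* Fix $\xi$. Put $e=f_k\,\varepsilon_k(\cdot,\xi)$ on $I_k$, and $e=0$ elsewhere. Since $\Pi_k=\Pi_0*f_{B_k}$, equations (5) and (S1) give $\psi_k=\Pi_0*e$.

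Let $E_2$ be the second primitive of $e$ that vanishes to the left of $I_k$. Integration by parts gives
$$\psi_k(x)=f_0(a_-)E_2(x-a_-)-f_0(a_+)E_2(x-a_+)+\int_{I_0}f_0'(a)E_2(x-a)\,da.$$
Put $S(y)=\sup_{y'\le y}|E_2(y')|$. Since $f_0(a_-)>0$, for $y\in I_k$ we have
$$S(y)\lesssim\sup_{x\in a_-+I_k}|\psi_k(x)|+S\{y-(a_+-a_-)\}+\int_{-\infty}^yS.$$
Gronwall's inequality, applied on successive intervals of length $a_+-a_-$, yields
$$\sup_{I_k}|E_2|\lesssim\sup_{x\in a_-+I_k}|(\Pi_0*e)(x)|.\tag{S8}$$
This inequality holds for every continuous function $e$ on $I_k$.

By (S1), $e(a)$ is the integral of a $C^\zeta$ function of $(a,a')$ over $a'\in I_0\cap[a-b_k^+,a-b_k^-]$. Split $I_k$ at $a_-+b_k^+$ and $a_++b_k^-$. On each of the resulting pieces, the limits of integration are affine in $a$. So $E_2$ has a uniformly bounded $C^{\zeta+2}$ norm on each piece. The Landau–Kolmogorov interpolation inequality then gives
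$$\sup|e'|=\sup|E_2'''|\lesssim(\sup|E_2|)^{1-3/(\zeta+2)}.$$

Finally, $e$ is continuous and vanishes at both ends of $I_k$, while $f_k(a)\gtrsim\operatorname{dist}(a,\partial I_k)$. Hence $|\varepsilon_k|=|e|/f_k\lesssim\sup|e'|$. ∎

**Proof of Theorem 3.** The curves $a\mapsto\tilde q(a,\xi+\tilde\alpha_k)$ form a bounded subset of $C^2$. Their sup-norm entropy at radius $\epsilon$ is therefore $O(\epsilon^{-1/2})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). The conditional density of $T$ is bounded on the range of these curves. So the summands of $\hat N_k$, with $G$ in place of $\hat G$, form a bounded class with $L^2$ bracketing entropy $O(1/\epsilon)$. This class is Donsker.

Replacing $G$ by $\hat G$ changes $\hat N_k$ by $O_p(\nu_n)$ uniformly. Convolution with a bounded measure is Lipschitz in the sup norm. Therefore
$$\sup_{\Theta}\|\hat\psi-\psi\|_\infty=O_p(n^{-1/2}+\nu_n).\tag{S9}$$
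Since $\psi$ vanishes at the truth, $\|\psi(\hat\theta)\|_\infty$ has the same order. By Lemma 6, the discrepancy $\eta=\max_k\sup|\varepsilon_k|$ of $\hat\theta$ is $O_p(\gamma_n)$.

(a) By Lemma 3, the inequalities (S3) hold up to $O(\eta)$. Since $\alpha_1>0>\alpha_2$, they imply $\hat\alpha_1>0>\hat\alpha_2$ with probability tending to one. Apply (S4) with $J=[-\ell,\ell]$, and use that $q$ is Lipschitz in $w$ on compact sets.

(b) Apply Lemma 5 to $j=H\circ\hat\Gamma$, with a larger $L$ if necessary. The normalizations give $j(0)=0$ and $j(-1)=-1$, so $s=1+O(\eta)$ and $j(x)=x+O(\eta)$ for $|x|\le\ell-M$. Since $\hat\Gamma=\Gamma\circ j$ and $\hat g(a_*)=g(a_*)=0$, the result follows. ∎

## S6 Proof of Theorem 4

We follow the minimum distance argument of Pollard (1980). The main point is the nonsingularity of $\mathcal J$.

*Step 1: identification and rank.* Lemma 5 covers each of the cases in the theorem. Together with the normalizations and the injectivity of the affine parametrization, it gives
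$$|\vartheta-\vartheta_0|\lesssim\sup_{a,\xi}|\varepsilon(a,\xi;\vartheta)|.\tag{S10}$$
The map $\vartheta\mapsto\varepsilon$ is continuously differentiable in the sup norm, and hence so is $\psi=\Pi_0*(f_1\varepsilon)$.

Suppose $z^\top\dot\psi\equiv0$ for some $z\in\mathbb R^p$. By (S8), $z^\top\dot\varepsilon\equiv0$, so $\sup|\varepsilon(\cdot\,;\vartheta_0+tz)|=o(t)$. By (S10), $z=0$. Thus $\mathcal J$ is nonsingular.

Inequalities (S8) and (S10) also show that $\psi(\vartheta)\ne0$ for $\vartheta\ne\vartheta_0$. By compactness, $\|\psi(\vartheta)\|_{L^2}\gtrsim|\vartheta-\vartheta_0|$ on the whole parameter set. Now (S9) gives $\hat\vartheta-\vartheta_0=O_p(n^{-1/2})$.

*Step 2: weak convergence.* The Kaplan–Meier estimator is uniformly asymptotically linear on $(-\infty,\tau]$. So $\sqrt n(\hat G-G)$ converges weakly to a tight Gaussian limit, jointly with the empirical process (van der Vaart and Wellner, 1996, Section 3.9). Let $\chi$ denote the indicator in $\hat N_k$, and let $\mathbb P_n$ and $P$ be the empirical and population measures within genotype $k$. Uniformly in $(a,\xi,\vartheta)$,
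$$\hat N_k-N_k=(\mathbb P_n-P)\frac{\delta\chi}{G}-P\frac{\delta\chi(\hat G-G)}{G^2}+o_p(n^{-1/2}).$$
The omitted cross term is negligible for the following reason. With probability close to one, $\sqrt n(\hat G-G)$ is uniformly close to one of finitely many bounded functions, and multiplying the class by any one of them gives a Glivenko–Cantelli class.

Likewise, $(\hat\Pi_l-\Pi_l)*(\hat N_k-N_k)$ is uniformly $o_p(n^{-1/2})$. Indeed, $\sqrt n(\hat\Pi_l-\Pi_l)$ can be approximated by one of finitely many step functions, while $\hat N_k-N_k$ has bounded variation in $a$ and tends to zero uniformly.

It follows that $\sqrt n(\hat\psi-\psi)$ converges weakly to a centered Gaussian process. It is asymptotically equicontinuous in $\vartheta$, because $\chi$ is continuous in $\vartheta$ in $L^2(P)$, uniformly in $(a,\xi)$.

*Step 3: conclusion.* Uniformly over bounded $z$,
$$\sqrt n\,\hat\psi(\vartheta_0+z/\sqrt n)=\sqrt n\,\hat\psi(\vartheta_0)+z^\top\dot\psi+o_p(1).$$
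Minimizing the $L^2$ norm gives
$$\sqrt n(\hat\vartheta-\vartheta_0)=-\mathcal J^{-1}\iint\dot\psi\,\sqrt n\,\hat\psi(\vartheta_0)+o_p(1),$$
and the stated limit follows. ∎
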